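\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C\mathbb P}
\newcommand{\CH}{\C\mathrm H}
\newcommand{\Mt}{\widetilde M}
\newcommand{\JJ}{\mathrm J}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pd}{\partial}

\begin{document}
\title{A direct classification of *-Einstein Hopf hypersurfaces in $\CP^n$ and $\CH^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of the Hamada--Ivey--Ryan classification of *-Einstein Hopf
hypersurfaces in $\CP^n$ and $\CH^n$. A short calculation in $\C^{n+1}$, the same for both spaces
and all $n\ge2$, replaces the classification theorems of Kimura and Berndt.
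\end{abstract}

\section{Introduction}

Hamada \cite{hamada} adapted Tachibana's *-Ricci tensor \cite{tachibana} to real hypersurfaces of
complex space forms and studied the Hopf hypersurfaces that are *-Einstein. Ivey and Ryan
\cite[Theorem 4]{IR} completed his classification by adding those whose Hopf principal curvature is
zero. The purpose of this paper is to give a simpler proof of their theorem, which appears in full
as Theorem \ref{main} below. Their separate results on non-Hopf hypersurfaces are not considered here.

The arguments in \cite{hamada} and \cite{IR} first show that the principal curvatures are constant
when the Hopf principal curvature is nonzero. The real work is then done by the theorems of Kimura
\cite{kimura} and Berndt \cite{berndt}, which place every Hopf hypersurface with constant principal
curvatures in the lists of Takagi \cite{takagi} and Montiel \cite{montiel}. Kimura's theorem in turn
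draws on the theory of isoparametric hypersurfaces in spheres. Finally, the lists are inspected to
discard types C, D, E and most of type A2. Another possible route is through the classification of
contact hypersurfaces, obtained for $n\ge3$ by Okumura \cite{okumura} and Kon \cite{kon} in $\CP^n$
and, using congruence theorems, by Vernon \cite{vernon} in $\CH^n$; see also \cite{AKM,BS}.

Our proof uses no classification or congruence theorem, and types A2, C, D and E never arise.
From the position vector and the unit normal we write down a complex line or a real form of
$\C^{n+1}$, and we check by differentiation that it does not move. This subspace is the center or
core of the hypersurface. Besides the Gauss equation and the definitions of the examples, we quote
only two basic facts about Hopf hypersurfaces. They are stated in \S\ref{basic}, and both are also
used in \cite{IR}.

Several ingredients have earlier sources. The quadratic equation in the proof of Lemma \ref{algebra}
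is Hamada's idea. Calculating with focal vectors in $\C^{n+1}$ is a standard method; see
\cite{CR,montiel}, and \cite{KO} for similar calculations with the examples. The idea that two focal
maps, each constant along one principal distribution, determine fixed subspaces comes from
Pinkall's treatment of the cyclides of Dupin \cite{pinkall}. The relation $\lambda\nu+c=0$, which we
derive directly, is an instance of the Cartan-type formula of \cite{berndt}.

Hypersurfaces are smooth and connected, and $n\ge2$ throughout.

\subsection{The ambient spaces}

Let $\Mt$ be $\CP^n$ or $\CH^n$, with holomorphic sectional curvature $4c$. Rescaling the metric does
not affect our statements, so we take $c=\pm1$. On $\C^{n+1}$ put
\[
(z,w)=c\,z_0\bar w_0+\sum_{j=1}^n z_j\bar w_j,\qquad \ip zw=\operatorname{Re}\,(z,w).
\]
Then $\Mt$ is the quotient of $Q=\{z:\ip zz=c\}$ by the unit complex numbers. The projection
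$\pi:Q\to\Mt$ identifies the horizontal space $\{v:(v,z)=0\}$ isometrically with $T_{\pi(z)}\Mt$,
and multiplication by $i$ with the complex structure $\JJ$. Covariant differentiation in $\Mt$
corresponds to ordinary differentiation of horizontal lifts, followed by horizontal projection.

A \emph{real form} is a real subspace $L$ such that $\C^{n+1}=L\oplus iL$ and $(\,,)$ is real on $L$.
For such an $L$, the set $\pi(L\cap Q)$ is a totally geodesic $\R\mathbb P^n$ or $\R\mathrm H^n$.

\section{Equations for Hopf hypersurfaces}\label{basic}

Let $M$ be a real hypersurface of $\Mt$ with local unit normal $\xi$, shape operator $A$ and
structure vector $W=-\JJ\xi$. Let $\varphi X$ be the tangential part of $\JJ X$. Writing
$(X\wedge Y)Z=\ip YZX-\ip XZY$, we have the Gauss equation
\[
R(X,Y)=AX\wedge AY+c\,(X\wedge Y+\varphi X\wedge\varphi Y+2\ip X{\varphi Y}\varphi).
\]
The *-Ricci tensor and the *-scalar curvature are given by
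\[
\ip{S^*X}Y=\tfrac12\tr\bigl(\varphi\circ R(X,\varphi Y)\bigr),\qquad \rho^*=\tr S^*.
\]
One calls $M$ \emph{*-Einstein} if $\rho^*$ is constant and
$\ip{S^*X}Y=\frac{\rho^*}{2(n-1)}\ip XY$ for $X,Y\in W^\perp$. Since $\varphi W=0$ gives
$\ip{S^*W}W=0$, this just says that on $W^\perp$ the form $\ip{S^*X}Y$ is a constant multiple of the metric.

One calls $M$ \emph{Hopf} if $AW=\alpha W$. The two facts that we quote are due to Maeda
\cite{maeda} and Ki and Suh \cite{KS}; see also \cite[Theorem 2.1 and p.~245]{NR}.
\emph{On a Hopf hypersurface, $\alpha$ is locally constant, and}
\begin{equation}\label{hopf}
A\varphi A=\frac\alpha2(A\varphi+\varphi A)+c\varphi .
\end{equation}
In particular, if $\alpha\neq0$, the requirement $\alpha>0$ determines a global unit normal.

\subsection{Hypersurfaces of types A0, A1 and B}

The following are the standard examples \cite[\S3]{NR}. Those of types A0 and A1 are the sets
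\begin{equation}\label{modelA}
\{\pi(z): z\in Q,\ |(z,e)|=s\},\qquad e\neq0,\quad s>0,\quad \ip ee>cs^2 .
\end{equation}
For $c=1$ this is a geodesic sphere. For $c=-1$ it is a geodesic sphere, a horosphere, or a tube over
$\CH^{n-1}$, according as $\ip ee$ is negative, zero or positive. The horosphere has type A0 and the
others have type A1.

The hypersurfaces of type B are the tubes over $\pi(L\cap Q)$, where $L$ is a real form.
The tube of radius $t$ is
\begin{equation}\label{modelB}
\{\pi(ax+iby): x,y\in L,\ \ip xx=c,\ \ip yy=1,\ \ip xy=0\}.
\end{equation}
Here $(a,b)=(\cos t,\sin t)$ with $0<t<\frac\pi4$ if $c=1$, and $(a,b)=(\cosh t,\sinh t)$ with $t>0$
if $c=-1$. In $\CP^n$ this is also the tube of radius $\frac\pi4-t$ over a complex quadric.

\subsection{Algebraic form of the *-Einstein condition}

Consider the following conditions on a Hopf hypersurface with a global unit normal.
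\begin{enumerate}
\item[(A)] $A=\lambda I$ on $W^\perp$ for a constant $\lambda$. In this case we put $\nu=\lambda$.
\item[(B)] $W^\perp=U\oplus\varphi U$, where $A=\lambda I$ on $U$ and $A=\nu I$ on $\varphi U$, for
constants $\lambda\ne\nu$.
\end{enumerate}
Under either condition, \eqref{hopf} becomes
\begin{equation}\label{scalar}
\lambda\nu=\frac\alpha2(\lambda+\nu)+c .
\end{equation}

\begin{lemma}\label{algebra}
A Hopf hypersurface is *-Einstein if and only if $\alpha=0$ or one of \textup{(A)}, \textup{(B)} holds.
\end{lemma}

\begin{proof}
We have $\tr(\varphi\circ(X\wedge Y))=2\ip{\varphi X}Y$ and $\tr\varphi^2=-2(n-1)$. So for
$X,Y\in W^\perp$ the Gauss equation gives
\[
\ip{S^*X}Y=\ip{A\varphi AX}{\varphi Y}+2nc\ip XY .
\]
Hence $M$ is *-Einstein exactly when $A\varphi A=k\varphi$ for a constant $k$. This holds with $k=c$
if $\alpha=0$, by \eqref{hopf}, and with $k=\lambda\nu$ under (A) or (B).

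Conversely, suppose that $A\varphi A=k\varphi$ and $\alpha\ne0$. By \eqref{hopf},
$A\varphi+\varphi A=m\varphi$ for a constant $m$. If $AX=\lambda X$ with $0\ne X\in W^\perp$, it
follows that $A\varphi X=(m-\lambda)\varphi X$ and $\lambda(m-\lambda)=k$. Thus the eigenvalues of
$A$ on $W^\perp$ are the roots of the fixed polynomial $t^2-mt+k$, and $\varphi$ interchanges their
eigenspaces. A double root gives (A), and distinct roots give (B).
\end{proof}

\subsection{Lifting to $\C^{n+1}$}

Suppose that $M$ has a global unit normal, and let $N\to M$ be the circle bundle induced by $\pi$.
We regard the position vector $z$ and the horizontal lift $\xi$ of the normal as $\C^{n+1}$-valued
functions on $N$. Write $\pd_Zf$ for the ordinary derivative of such a function along $Z\in TN$, and
identify $Z$ with $\pd_Zz$. Vector fields then satisfy $[X,Y]=\pd_XY-\pd_YX$.

Let $P=\C z\oplus\C\xi$ and $D=P^\perp$. Then $D$ is the horizontal lift of $W^\perp$, with $\varphi$
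acting as $i$, and $i\xi$ is the horizontal lift of $-W$. Differentiating $(\xi,z)=0$ gives the
component of $\pd_Z\xi$ along $\C z$, so that
\begin{equation}\label{weingarten}
\pd_Z\xi=-AZ-c\,(\xi,Z)\,z\qquad\text{for horizontal }Z\in TN .
\end{equation}

Now assume (A) or (B), and introduce the vector fields
\[
V=iz,\qquad T=i\xi+\frac\alpha2\,iz ,
\]
so that $TN=D\oplus\R T\oplus\R V$. Since $V$ generates the circle action, $\pd_Vf=if$ for $f=z$
and for every horizontal lift $f$. Together with \eqref{weingarten}, this gives
$\pd_T\xi=i(cz-\frac\alpha2\xi)$. Define the \emph{focal vectors}
\[
p=\xi+\nu z,\qquad q=\xi+\lambda z .
\]
For $X\in D$, their derivatives are
\begin{equation}\label{pq}
\begin{aligned}
\pd_Xp&=(\nu-A)X,&\qquad \pd_Tp&=i(\nu-\tfrac\alpha2)\,q,&\qquad \pd_Vp&=ip,\\
\pd_Xq&=(\lambda-A)X,& \pd_Tq&=i(\lambda-\tfrac\alpha2)\,p,& \pd_Vq&=iq .
\end{aligned}
\end{equation}
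For the middle column, note that $\pd_Tp=i(\nu-\frac\alpha2)\xi+i(c+\frac\alpha2\nu)z$, and that
$c+\frac\alpha2\nu=\lambda(\nu-\frac\alpha2)$ by \eqref{scalar}. The formula for $q$ follows by symmetry.

\section{Classification of *-Einstein Hopf hypersurfaces}

It remains to identify the hypersurfaces that satisfy (A) or (B). We do this using \eqref{pq}.

\begin{theorem}\label{rigid}
The Hopf hypersurfaces satisfying \textup{(A)} are the connected open subsets of the hypersurfaces of
types A0 and A1. Those satisfying \textup{(B)} are the connected open subsets of the hypersurfaces of type B.
\end{theorem}

\begin{proof}
We first show that (A) or (B) forces $M$ to lie in a hypersurface \eqref{modelA} or \eqref{modelB},
respectively. It is then open there, since the dimensions agree.

Assume (A). Then $p=q$, and by \eqref{pq} every derivative of $p$ is a real multiple of $ip$. As $N$
is connected, $p$ is everywhere a unit complex multiple of one fixed vector $e\neq0$. Therefore
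\[
|(z,e)|=|(z,p)|=|\lambda|,\qquad \ip ee=1+c\lambda^2 .
\]
Since $\lambda\ne0$ by \eqref{scalar}, $M$ lies in a hypersurface \eqref{modelA}.

\medskip
Assume (B), and write $U$ also for its horizontal lift, so that $D=U\oplus iU$. The two eigenspaces
are orthogonal, so $(\,,)$ is real on $U$. Put $E=D\oplus\R T$.

\smallskip\noindent
\emph{Step 1: if $X$ is a local section of $U$ and $Z\in E$, then $\pd_ZX\in U\oplus P$.}

By \eqref{pq}, all first derivatives of $p$ lie in $U\oplus P$, and all first derivatives of $q$ lie
in $iU\oplus P$. Let $Z$ be $T$ or a section of $iU$. Then $\pd_Zp$ is a constant multiple of $q$
(possibly zero), and $\pd_Xq=0$. Hence $\pd_X\pd_Zp=0$, and
\[
(\nu-\lambda)\,\pd_ZX=\pd_Z\pd_Xp=\pd_{[Z,X]}\,p\in U\oplus P .
\]
If instead $Z$ is a section of $U$, then $\pd_Zq=0$, and
\[
(\lambda-\nu)\,i\,\pd_ZX=\pd_Z\pd_{iX}q=\pd_{[Z,iX]}\,q\in iU\oplus P .
\]
This proves the claim. Differentiating $(X,z)=(X,\xi)=0$ shows that the $P$-component of $\pd_ZX$ is
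$-c\,(X,\pd_Zz)z-(X,\pd_Z\xi)\xi$. Thus, for $Z\in U$ and modulo $U$,
\begin{equation}\label{dX}
\pd_ZX\equiv\ip XZ(\lambda\xi-cz),\qquad
\pd_{iZ}X\equiv-i\ip XZ(\nu\xi-cz),\qquad
\pd_TX\equiv0 .
\end{equation}

\smallskip\noindent
\emph{Step 2: $\lambda\nu+c=0$.}

Let $X$ be a local unit section of $U$ lifted from $M$, let $Y=iX$, and consider the 1-form
$\omega(Z)=\ip{\pd_ZX}{iX}$. It vanishes on $E$ by Step 1, and $\omega(V)=1$. We compute
$d\omega(X,Y)$ in two ways. From the definition of $\omega$, \eqref{dX} and $U\perp iU$,
\[
d\omega(X,Y)=2\ip{\pd_YX}{i\,\pd_XX}=-2\ip{\nu\xi-cz}{\lambda\xi-cz}=-2(\lambda\nu+c).
\]
On the other hand, \eqref{dX} and \eqref{scalar} give, modulo $D$,
\[
[X,Y]=i\,\pd_XX-\pd_YX\equiv(\lambda+\nu)\,i\xi-2c\,iz=(\lambda+\nu)T-(\lambda\nu+c)V .
\]
So $d\omega(X,Y)=-\omega([X,Y])=\lambda\nu+c$. Comparing the two values proves the claim.

\smallskip\noindent
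\emph{Step 3: $M$ lies in a hypersurface \eqref{modelB}.}

By Step 2 and \eqref{scalar}, $|\lambda\nu|=1$ and $\alpha(\lambda+\nu)=-4c\ne0$. Hence
$|\lambda|\ne|\nu|$. Since (B) is symmetric in $\lambda$ and $\nu$, we may assume $0<|\lambda|<1$.
Step 2 also gives
\[
(p,q)=1+c\lambda\nu=0,\qquad \lambda\xi-cz=\lambda p,\qquad \nu\xi-cz=\nu q .
\]
The first equation shows that, at each point of $N$,
\[
L=U\oplus\R p\oplus\R\, iq
\]
is a real form. The other two, with \eqref{pq} and \eqref{dX}, show that differentiation along $E$
takes $p$, $iq$ and the sections of $U$ into $L$. Therefore the subspace $L$ is constant along every
curve tangent to $E$.

The distribution $E$ is invariant under the circle action and complementary to $V$. It is thus a
connection on $N\to M$, and every path in $M$ lifts to a curve tangent to $E$, with any prescribed
initial lift. Consequently every point of $M$ has a lift $z$ at which $L$ equals one fixed real form
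$L_0$. At this lift,
\[
z=x_1+iy_1,\qquad x_1=\frac{p}{\nu-\lambda}\in L_0,\qquad y_1=\frac{iq}{\nu-\lambda}\in L_0 .
\]
Using $\nu=-c/\lambda$, we find
\[
\ip{x_1}{x_1}=\frac{c}{1+c\lambda^2},\qquad
\ip{y_1}{y_1}=\frac{\lambda^2}{1+c\lambda^2},\qquad \ip{x_1}{y_1}=0 .
\]
So $M$ lies in the hypersurface \eqref{modelB} determined by $L_0$, where $\tan t=|\lambda|$ if $c=1$
and $\tanh t=|\lambda|$ if $c=-1$.

\medskip
Conversely, we check the examples, using $\pd_X\xi=-AX$ for $X\in D$. On \eqref{modelA}, take the
lifts with $(z,e)=s$. There $\xi$ is a constant real multiple of $e-csz$. Every $X\in D$ satisfies
$(X,e)=0$ and so is tangent to this set of lifts. Hence $A$ is a constant multiple of the identity on $D$.

On \eqref{modelB}, the unit normal at $z=ax+iby$ is $\xi=a'x+ib'y$, where primes denote derivatives
in $t$. So $D=U\oplus iU$ with $U=L\cap\{x,y\}^\perp$. Moving $x$ in a direction of $U$ with $y$ fixed
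gives $A=-(a'/a)I$ on $U$. Moving $y$ instead gives $A=-(b'/b)I$ on $iU$, and these two constants are
distinct. In both cases $A$ preserves $W^\perp$, so the hypersurface is Hopf, and it satisfies (A) or
(B), respectively.
\end{proof}

Lemma \ref{algebra} and Theorem \ref{rigid} together prove the classification.

\begin{theorem}[Hamada; Ivey and Ryan]\label{main}
Let $n\ge2$. A connected Hopf hypersurface in $\CP^n$ or $\CH^n$ is *-Einstein if and only if
\begin{enumerate}[(i)]
\item its Hopf principal curvature $\alpha$ is zero, or
\item it is an open subset of a homogeneous Hopf hypersurface of type A0, A1 or B.
\end{enumerate}
\end{theorem}

\begin{remark}
The same argument recovers the classification of contact hypersurfaces mentioned in the Introduction.
Suppose that $A\varphi+\varphi A=m\varphi$ with $m$ constant. Applying this to $W$ shows that $M$ is
Hopf, and then \eqref{hopf} gives $A\varphi A=(\frac{\alpha m}2+c)\varphi$. The last paragraph of the
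proof of Lemma \ref{algebra} yields (A) or (B), and Theorem \ref{rigid} applies.
\end{remark}

\end{document}
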